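\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\Zb{\overline{\mathbb Z}}
\newcommand\Qb{\overline{\mathbb Q}}
\newcommand\fm{\mathfrak m}
\newcommand\io{\mathsf{IOpen}}
\newcommand\is{\mathsf{I}\Sigma_1}
\newcommand\texp{\mathsf{TExp}}
\newcommand\flt{\mathrm{FLT}_e}
\DeclareMathOperator\Th{Th}
\DeclareMathOperator\Mat{Mat}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exm}[Thm]{Example}

\title{On Fermat's Last Theorem for total exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

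\begin{document}
\maketitle

\begin{abstract}
We show that Fermat's Last Theorem does not follow from true arithmetic together with the algebraic laws of a total
binary exponential function. This solves a problem of Glivick\'y and Kala. More generally, every consistent extension
of $\is$ has a model with such an exponential in which the Fermat equation is solvable for all exponents with no
standard divisor greater than~$2$. Over true arithmetic this set of exponents cannot be enlarged, and requiring the
exponential to be monotone restores the theorem.
\end{abstract}

\section{Introduction}

Shepherdson~\cite{shep} constructed a model of open induction, $\io$, in which $x^3+y^3=z^3$ has a positive solution.
Ko\l odziejczyk~\cite{kol} extended this to sharply bounded induction, and Kovalyov~\cite{kov} obtained independence
results for open induction in languages with exponentiation. In these results, the underlying ring is far from
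satisfying the true theory of the integers. Glivick\'y and Kala~\cite{gk} approached Fermat's Last Theorem (FLT) from
the opposite direction. They allow addition and multiplication to satisfy all of true arithmetic $\Th(\N)$, and adjoin a
function $e(x,y)$ that obeys the algebraic laws of exponentiation, but no induction. Let $\flt(n)$ denote the formula
\[\forall x,y,z>0\quad e(x,n)+e(y,n)\ne e(z,n).\]
The question is whether these laws imply $\flt(n)$ for all $n>2$.

Glivick\'y and Kala showed that they do not if $e$ may be \emph{partial}, with exponents confined to a substructure that
satisfies Presburger arithmetic. They also showed, assuming the $abc$ conjecture, that the laws do imply Catalan's
conjecture, and that they imply FLT if $e$ preserves coprimality. They left open for which arithmetical theories FLT can
fail for a \emph{total} exponential, and in particular whether it can fail over $\Th(\N)$, or even over $\io$
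\cite[\S1 and Open Problem~4.9]{gk}. In fact, no total exponential was known to them in which a power of a prime~$p$ has
a prime factor other than~$p$. Their counterexample cannot be completed to a total one: it relies on an identity
$e(2,Q)=e(3,Q)=e(5,Q)$ with $Q>0$, whereas we will see that a total exponential is injective in the base for every
positive exponent.

We solve the problem for all consistent extensions of $\is$, the base theory in which the laws are formulated. Every
such theory has a model with a total exponential that violates FLT (Theorem~\ref{thm:flt}). For true arithmetic, we
obtain a model in which, for every~$n$,
\[\flt(n)\text{ holds}\iff n\text{ has a standard divisor greater than }2.\]
The right-to-left implication holds in every model by Wiles's theorem, so FLT fails here as badly as it can. In
particular, it fails for all nonstandard prime exponents. The proof is unconditional, and applies to other homogeneous
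equations as well (Theorem~\ref{thm:main}).

The method comes from Je\v r\'abek's work on exponential integer parts~\cite{jer}. Rather than computing an exponential
from the ring, he solves the finite approximations to the problem of finding one, and uses recursive saturation to
assemble the solutions. He then identifies the structure of exponents with a structure found inside the model, using the
uniqueness of jointly recursively saturated models \cite[Thms.~3.8 and~4.7]{jer}. Even over $\Th(\N)$, the outcome can be
quite unlike the definable exponential: a power of~$2$ may be divisible by~$3$ \cite[Thm.~6.4]{jer}.

We carry this plan over from $2^x$ to a binary function. The exponents now have to act as a ring. By the matrix
description of exponentials in~\cite{gk}, a finite approximation amounts to representing a finitely generated ring of
nonstandard integers by matrices, with positive elements going to nonnegative matrices. To violate FLT, we also need
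selected elements to act invertibly on a large sublattice. We get invertibility from Rumely's local-global principle for
algebraic integers. To reconcile it with nonnegativity, we glue an infinitesimal thickening of the point supplied by
Rumely's theorem to the identity representation. This requires a congruence whose modulus exceeds the dimension, which we
obtain from Swanson's theorem on symbolic powers.

Section~\ref{sec:prelim} fixes notation and states the results we quote. The finite approximations are solved in
Section~\ref{sec:finite}, and assembled to total exponentials in Section~\ref{sec:total}. In Section~\ref{sec:provable}
we show what remains provable, and Section~\ref{sec:disc} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

Arithmetical theories are formulated in the language $\langle0,1,+,\cdot,<\rangle$, and $\is$ is the theory of
$\Sigma_1$-induction. We use its coding of finite sequences and its definitions of primitive recursive functions
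freely~\cite{hp}. In particular, $x^y$ always means the usual definable exponential, and $\nu_p(x)$ is the exponent of a
prime $p$ in~$x$. If $M\vDash\is$, then $M_\pm$ is the ordered ring obtained by adding negatives to~$M$. For $d\in M$, we
write $\Mat_d(M)$ for the semiring of $d\times d$ matrices over $M$ that are coded in~$M$. The sum of the entries of a
vector~$v$ is denoted $\sigma(v)$.

\begin{Def}[Glivick\'y and Kala~\cite{gk}]
A \emph{total exponential} on $M\vDash\is$ is a function $e\colon M^2\to M$ that satisfies
\begin{align}
\tag{e1}&e(x,y)=1\leftrightarrow x=1\lor y=0,\\
\tag{e2}&x\ne0\to e(x,y)\ne0,\\
\tag{e3}&e(x,1)=x,\\
\tag{e4}&e(x,y+z)=e(x,y)\,e(x,z),\\
\tag{e5}&e\Bigl(\prod_{i<l}x_i,y\Bigr)=\prod_{i<l}e(x_i,y)\quad\text{for every coded sequence }\langle x_i:i<l\rangle,\\
\tag{e6}&e(e(x,y),z)=e(x,yz),\\
\tag{e7}&\text{for all $y$ and $b$, the sequence $\langle e(x,y):x<b\rangle$ is coded.}
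\end{align}
We denote this list of axioms $\texp$. (The remaining axiom of~\cite{gk} concerns the domain of~$e$, and holds
automatically when $e$ is total.)
\end{Def}

Let $G$ be the multiplicative group of positive elements of the fraction field of~$M_\pm$. A total exponential induces
endomorphisms $f_y$ of~$G$ by $f_y(x/x')=e(x,y)/e(x',y)$, and we have
\begin{equation}\label{eq:module}
f_{y+z}(g)=f_y(g)f_z(g),\qquad f_y\circ f_z=f_{yz},\qquad f_k(g)=g^k\quad(k\in\N).
\end{equation}
We call $n\in M$ \emph{rough} if it has no standard prime divisor. Thus $1$ and all nonstandard primes are rough,
while $0$ is not.

We quote two results from algebra. Rings of scalars are commutative with~$1$, and ``finitely generated ring'' means
finitely generated as a $\Z$-algebra. Let $\Zb\subseteq\Qb$ be the ring of all algebraic integers, and $\Z_p$ the ring of
$p$-adic integers.

\begin{Thm}[Rumely~\cite{rum}; see also~\cite{mb}]\label{thm:rumely}
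Let $C$ be a finitely generated domain of characteristic~$0$ such that $C\otimes_\Z\Qb$ is a domain. If there is a
homomorphism $C\to\Z_p$ for each prime~$p$, then there is a homomorphism $C\to\Zb$.
\end{Thm}

In geometric terms, an absolutely irreducible affine variety over~$\Q$ that has integral points everywhere locally has a
point whose coordinates are algebraic integers.

Finitely generated domains are excellent. In particular, the integral closure of such a domain in its fraction field is
finitely generated, and the local rings of an integrally closed one are analytically irreducible
\cite[Ch.~13]{mat}. The \emph{symbolic powers} of a prime ideal $P$ of a domain $A$ are the ideals
$P^{(i)}=A\cap P^iA_P$.

\begin{Thm}[Schenzel~\cite{sch}, Swanson~\cite{swa}]\label{thm:swanson}
Let $P$ be a prime ideal of a finitely generated integrally closed domain. There is $h\ge1$ such that
$P^{(hk)}\subseteq P^k$ for all $k\ge1$.
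\end{Thm}

Here, Schenzel's criterion shows that the symbolic and ordinary powers of~$P$ define the same topology, as the local
rings are analytically irreducible, and \cite[Main Theorem~3.3]{swa} turns this into the linear bound. See
\cite[\S1]{mur} for an account.

Finally, we need the following facts on recursively saturated models (see \cite{bs} and \cite[Ch.~15]{kaye}) and on
special models (see \cite[\S5.1]{ck}). Two structures are \emph{jointly recursively saturated} if the two-sorted
structure formed by them is recursively saturated.

\begin{Lem}\label{lem:mt}
The following hold for infinite structures in finite languages.
\begin{enumerate}
\item Every structure is elementarily equivalent to a countable recursively saturated one.
\item Countable, elementarily equivalent, jointly recursively saturated structures are isomorphic.
\item A countable recursively saturated structure $M$ expands to a model of any recursive theory in a finite larger
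language that is consistent with $\Th(M)$.
\item Every structure has a special elementary extension. If $M$ is special, $M'\equiv M$, and $|M'|\le|M|$, then $M'$
embeds elementarily in~$M$.
\end{enumerate}
\end{Lem}

\section{Representations of finitely generated subrings}\label{sec:finite}

Throughout this section, we fix $M\vDash\is$ and put $R=M_\pm$. The rough elements of~$M$ are closed under products; let
$S$ be the ring obtained from $R$ by inverting all of them. The algebra in this section is external: ideals need not be
definable, and ranks and dimensions are standard.

\begin{Lem}\label{lem:S}
The ring $S$ is an integrally closed domain, $S/DS=R/DR=\Z/D\Z$ for every standard $D>0$, and $C\otimes_\Z\Qb$ is a
domain for every subring $C\subseteq S$.
\end{Lem}
\begin{proof}
Since $\is$ proves B\'ezout's identity, $R$ is a B\'ezout domain. Hence $R$ is integrally closed, and so is its
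localization~$S$. Division with remainder gives $R/DR=\Z/D\Z$. Rough elements are already invertible modulo~$D$, thus
$S/DS=R/DR$.

Let $F$ be the fraction field of~$R$. If $\alpha\in F$ is algebraic over~$\Q$, then $k\alpha$ is integral over~$\Z$ for
some standard $k>0$, whence $k\alpha\in R$. As a root of a monic polynomial over~$\Z$, it is bounded in absolute value by
a standard integer, so $k\alpha\in\Z$. Thus $\Q$ is algebraically closed in~$F$. It follows that $F\otimes_\Q\Qb$ is a
field, and $C\otimes_\Z\Qb$ embeds in it.
\end{proof}

We write $a\bmod D$ for the image of $a\in S$ in $\Z/D\Z$. Our first step is to factor this map through a ring of finite
rank. The crucial part of the next statement is the inequality $D>m$.

\begin{Lem}\label{lem:thick}
Let $A\subseteq S$ be a finitely generated subring, and $t\ge1$ standard. There are standard integers $D>m\ge t$, a ring
$\Lambda$ whose additive group is isomorphic to~$\Z^m$, and ring homomorphisms
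\[\psi\colon A\to\Lambda,\qquad\pi\colon\Lambda\to\Z/D\Z\]
such that $\pi(\psi(a))=a\bmod D$ for all $a\in A$.
\end{Lem}
\begin{proof}
The integral closure of $A$ in its fraction field is finitely generated, and it is contained in~$S$. Thus, we may assume
that $A$ is integrally closed.

Put $\fm=A\cap2S$, so that $A/\fm=\Z/2\Z$. Let $g_1,\dots,g_r$ generate the ideal~$\fm$, and put
\[C=A[g_1/2,\dots,g_r/2]\subseteq S.\]
For each standard prime~$p$, Lemma~\ref{lem:S} provides a homomorphism $C\to\varprojlim_kS/p^kS=\Z_p$, and
$C\otimes_\Z\Qb$ is a domain. By Theorem~\ref{thm:rumely}, there is a homomorphism $\chi\colon C\to\Zb$.

Consider the prime ideal $P=A\cap\ker\chi$ of~$A$; note that $P\cap\Z=0$. We claim that $P\subseteq\fm$. The choice
of~$C$ ensures that $\chi(\fm)\subseteq2\Zb$. If $a\in P\smallsetminus\fm$, then $a-1\in\fm$, whence
$-1=\chi(a-1)\in2\Zb$, which is impossible.

The ring $A/P$ is a finitely generated subring of~$\Zb$, hence its additive group is generated by finitely many elements,
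say the images of $a_1,\dots,a_l\in A$. Fix generators $z_1,\dots,z_s$ of~$P$, where $s\ge1$. For every $i\ge1$, the
additive group of $A/P^i$ is generated by the products of some $a_j$ with a monomial of degree less than~$i$ in
$z_1,\dots,z_s$. There are at most $l\,i^s$ such products. The ring $A/P^{(i)}$ is a nonzero quotient of $A/P^i$, and it is
torsion-free, because nonzero integers are units of~$A_P$. Consequently, its additive group is free of rank between $1$
and~$l\,i^s$.

Let $h$ be the constant from Theorem~\ref{thm:swanson}. Choose $k\ge1$ so large that $t\,l\,(hk)^s<2^k$, and put $D=2^k$ and
$J=P^{(hk)}$. Then
\[J\subseteq P^k\subseteq\fm^k\subseteq DS,\]
so reduction modulo~$D$ factors through $A/J$. Let $\Lambda$ be the product of $t$ copies of the ring $A/J$, let $\psi$
be the diagonal map, and let $\pi$ be the first projection followed by reduction modulo~$D$. The rank $m$ of~$\Lambda$
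satisfies $t\le m\le t\,l\,(hk)^s<D$.
\end{proof}

The homomorphism $\psi$ sends the rough elements whose inverses lie in~$A$ to units, but it ignores the order. We repair
this by adjoining one more eigenvalue, namely the element itself, which dominates all the others when the element is
nonstandard. Obtaining nonnegative matrices from a cone around a dominant eigenvector is a familiar device, see e.g.\
Lind~\cite{lind}. Here the cone has to be spanned by a lattice basis, and this is where we use $D>m$.

\begin{Lem}\label{lem:positive}
Let $X\subseteq M$ be finite, and $t\ge1$ standard. There are a standard $d>t$, a subring $A_0\subseteq R$
containing~$X$, and a ring homomorphism $\varphi$ from $A_0$ to the $d\times d$ matrices over~$R$ such that:
\begin{enumerate}
\item If $y\in A_0$ and $y\ge0$, all entries of $\varphi(y)$ are nonnegative.
\item If $u\in X$ is rough, $\varphi(u)$ maps $\{w\in R^d:\sigma(w)=0\}$ onto itself.
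\end{enumerate}
\end{Lem}
\begin{proof}
Let $A\subseteq S$ be the subring generated by $X$ and the inverses of the rough elements of~$X$, and put $A_0=A\cap R$.
Take $D$, $m$, $\Lambda$, $\psi$, and $\pi$ from Lemma~\ref{lem:thick}, and put $d=m+1$.

Every element of $\Lambda$ is integral over~$\Z$, hence $\Lambda\cap\Q=\Z$ inside $\Lambda\otimes\Q$. Thus $\Lambda/\Z$
is torsion-free, and $1$ belongs to a $\Z$-basis of~$\Lambda$. By adding integer multiples of~$1$ to the other basis
elements, we obtain a basis $\lambda_1,\dots,\lambda_m$ with $\pi(\lambda_i)=1$ for all~$i$. For $a\in A$, let $\Psi(a)$
be the integer matrix of multiplication by $\psi(a)$ in this basis. Since $\pi(\psi(a)\lambda_j)=a\bmod D$, each column
sum of $\Psi(a)$ is congruent to~$a$ modulo~$D$. Therefore
\begin{equation}\label{eq:sum}
\sigma(\Psi(a)v)\equiv a\,\sigma(v)\pmod D\qquad(a\in A,\ v\in R^m).
\end{equation}
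It follows that the $R$-module
\[L=\{(x,v)\in R\times R^m:x\equiv\sigma(v)\pmod D\}\]
carries an $R$-linear action of the ring~$A_0$, given by $y*(x,v)=(yx,\Psi(y)v)$.

Since $D-1\ge m$, there is a vector $c\in\Z^m$ with positive entries such that $\sigma(c)=D-1$. Let
$\varepsilon_1,\dots,\varepsilon_m$ be the unit vectors, and consider the elements
\[b_0=(1,-c),\qquad b_i=(1,\varepsilon_i)\quad(1\le i\le m)\]
of~$L$. Every $(x,v)\in L$ can be written as
\begin{equation}\label{eq:coord}
(x,v)=s\,b_0+\sum_{i=1}^m(v_i+sc_i)\,b_i,\qquad\text{where }s=\frac{x-\sigma(v)}D\in R.
\end{equation}
If $\sum_{i=0}^m\alpha_ib_i=0$, then $\alpha_i=\alpha_0c_i$ for $i\ge1$, and so $0=\sum_i\alpha_i=\alpha_0D$. Thus
$b_0,\dots,b_m$ is a basis of~$L$. Let $\varphi(y)$ be the matrix of the action of~$y$ in this basis.

(i): If $y$ is standard, then $\varphi(y)=yI$. Assume that $y>0$ is nonstandard. For each~$j$, we have $y*b_j=(y,v)$ for a
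vector $v\in\Z^m$ of \emph{standard} integers. The number $s$ in~\eqref{eq:coord} is then positive and nonstandard, hence
so are all the coordinates $v_i+sc_i$.

(ii): The sum of the coordinates of $(x,v)$ with respect to $b_0,\dots,b_m$ is~$x$. Thus, the vectors with sum~$0$
correspond to the pairs $(0,v)$ with $\sigma(v)\equiv0\pmod D$. By~\eqref{eq:sum}, this condition on~$v$ is preserved by
both $\Psi(u)$ and its inverse $\Psi(u^{-1})$.
\end{proof}

\begin{Exm}\label{exm:one}
Let $X=\{n\}$, where $n$ is nonstandard, rough, and $n\equiv1\pmod3$. Then $A=\Z[n,n^{-1}]$, and we can use $D=3$,
$\Lambda=\Z\times\Z$, and $\psi(n)=1$. The construction gives $\varphi(n)=I+\frac{n-1}3E$, where $E$ is the $3\times3$
matrix of ones. If we let this matrix act on the exponents of the primes $2$, $3$, and~$5$, then the ``$n$th powers'' of
these primes are $2z$, $3z$, and $5z$ with $z=30^{(n-1)/3}$. This is the kind of counterexample used in~\cite{gk}.
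Proposition~\ref{prop:inj} below shows that it does not survive in a total exponential.
\end{Exm}

\section{Total exponentials violating Fermat's Last Theorem}\label{sec:total}

We now pass from finitely many exponents to all of them. At first, the exponents and the matrix entries will come from
different models.

\begin{Def}
Let $M,M'\vDash\is$, and $0<d\in M'$. A \emph{representation} of $M$ in~$M'$ of dimension~$d$ is a semiring homomorphism
$\varphi\colon M\to\Mat_d(M')$, where $\varphi(0)=0$ and $\varphi(1)=I$. An element $n\in M$ is \emph{good}
for~$\varphi$ if for every coded vector $w\in(M'_\pm)^d$ with $\sigma(w)=0$, there is a coded vector $v\in(M'_\pm)^d$ such
that $\varphi(n)v=w$.
\end{Def}

Notice that goodness of~$n$ is a first-order property of $d$ and the code of $\varphi(n)$ in~$M'$.

\begin{Lem}\label{lem:compact}
Every $M\vDash\is$ has a representation of nonstandard dimension in an elementary extension $M'$ with $|M'|=|M|$, for
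which all rough elements of~$M$ are good.
\end{Lem}
\begin{proof}
Add constants $d$ and $Z_y$, $y\in M$, to the elementary diagram of~$M$, along with axioms stating:
\begin{itemize}
\item $d>k$ for each $k\in\N$, and each $Z_y$ is a $d\times d$ matrix with nonnegative entries;
\item $Z_0=0$, $Z_1=I$, $Z_{y+z}=Z_y+Z_z$, and $Z_{yz}=Z_yZ_z$ for all $y,z\in M$;
\item for each rough $u\in M$, every vector with sum~$0$ lies in the image of~$Z_u$.
\end{itemize}
A finite subset of these axioms only mentions $Z_y$ for $y$ in a finite set~$X$, and only finitely many~$k$. By
Lemma~\ref{lem:positive}, it can be satisfied in~$M$ itself, with $d$ standard. The compactness and
L\"owenheim--Skolem theorems give the result.
\end{proof}

The next step is to identify the two models. Part~(i) does this by the argument of \cite[Thm.~3.8]{jer}. Since roughness
is not a first-order property, we need a little more saturation to keep track of all rough elements, as in part~(ii).

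\begin{Lem}\label{lem:self}
Let $M\vDash\is$.
\begin{enumerate}
\item If $M$ is countable and recursively saturated, it has a representation in itself of nonstandard dimension such
that, for some $c\in M$, all elements with no prime divisor $p\le c$ are good.
\item If $M$ is special, it has a representation in itself of nonstandard dimension for which all rough elements are
good.
\end{enumerate}
\end{Lem}
\begin{proof}
Take $M'$, $d$, and $\varphi$ from Lemma~\ref{lem:compact}.

(i): Fix a nonstandard $c\in M$. Elements with no prime divisor $p\le c$ are rough, and therefore good. Let
$\langle M_0,M_1,\varphi_0,c_0,d_0\rangle$ be a countable recursively saturated structure elementarily equivalent to the
two-sorted structure $\langle M,M',\varphi,c,d\rangle$. Then $M_0$ and $M_1$ are jointly recursively saturated models of
$\Th(M)$, so there is an isomorphism $\iota\colon M_1\to M_0$. The map $\iota\circ\varphi_0$ is a representation of $M_0$
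in itself, of nonstandard dimension $\iota(d_0)$, and all elements with no prime divisor $p\le c_0$ are good for it. The
conclusion of~(i) is expressed by a recursive theory with new symbols $\varphi$, $c$, and~$d$, and we have shown that
this theory is consistent with $\Th(M)$. It remains to apply Lemma~\ref{lem:mt}~(iii).

(ii): By Lemma~\ref{lem:mt}~(iv), there is an elementary embedding $\iota\colon M'\to M$. The representation
$\iota\circ\varphi$ has the required properties.
\end{proof}

Given a representation $\varphi$ of $M$ in itself of dimension~$d$, let $q_0,q_1,\dots$ be the increasing enumeration of
the primes of~$M$. We divide them into \emph{blocks} $\{q_{jd+i}:i<d\}$, $j\in M$. For $x>0$, let
\[\nu^j(x)=\langle\nu_{q_{jd+i}}(x):i<d\rangle\]
be the vector of exponents of~$x$ in the $j$th block. We define $e_\varphi(x,y)$ for $x>0$ by the requirement
\begin{equation}\label{eq:def}
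\nu^j\bigl(e_\varphi(x,y)\bigr)=\varphi(y)\,\nu^j(x)\qquad\text{for all }j\in M,
\end{equation}
and we put $e_\varphi(0,0)=1$ and $e_\varphi(0,y)=0$ for $y>0$. The value $e_\varphi(x,y)$ exists, as it is obtained from
$x$, $d$, and the code of $\varphi(y)$ by a primitive recursive function. The first assertion below is an instance of
\cite[Prop.~3.1]{gk}.

\begin{Lem}\label{lem:exp}
The function $e_\varphi$ is a total exponential. If $n$ is good for~$\varphi$, then the image of the associated
endomorphism $f_n$ of~$G$ contains $q/q'$ for any primes $q$, $q'$ in the same block.
\end{Lem}
\begin{proof}
For fixed~$y$, the function $x\mapsto e_\varphi(x,y)$ is $\Delta_1$-definable with parameters, which gives~(e7). The
instances of the other axioms involving the base~$0$ are immediate from the definition, so we only consider positive
bases. Axiom (e2) is clear, and (e3), (e4), and (e6) follow from $\varphi(1)=I$, $\varphi(y+z)=\varphi(y)+\varphi(z)$,
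and $\varphi(z)\varphi(y)=\varphi(yz)$, respectively. Axiom (e5) holds because $\nu^j$ takes coded products to coded
sums, and multiplication by $\varphi(y)$ commutes with coded sums. As for~(e1), we have
$e_\varphi(1,y)=e_\varphi(x,0)=1$, while for $y>0$, $e_\varphi(x,y)=x\,e_\varphi(x,y-1)\ge x$.

Let $q$ and $q'$ lie in block~$j$. The vector $w=\nu^j(q)-\nu^j(q')$ has sum~$0$, so $w=\varphi(n)v$ for some coded~$v$.
By~\eqref{eq:def}, the fraction $g=\prod_{i<d}q_{jd+i}^{v_i}$ satisfies $f_n(g)=q/q'$.
\end{proof}

For a positive standard integer~$a$, let $\Omega(a)$ be the number of prime factors of~$a$, counted with multiplicity.

\begin{Thm}\label{thm:main}
Let $M\vDash\is$. Consider the following property of an element $n\in M$ with respect to a total exponential~$e$:
\begin{quote}
$(*)$ For all positive standard $a_1,\dots,a_k$ with $\Omega(a_1)=\dots=\Omega(a_k)$, there are positive
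$x_1,\dots,x_k\in M$ such that $e(x_1,n):\dots:e(x_k,n)=a_1:\dots:a_k$.
\end{quote}
\begin{enumerate}
\item If $M$ is countable and recursively saturated, there are a total exponential on~$M$ and $c\in M$ such that $(*)$
holds for all $n$ with no prime divisor $p\le c$.
\item If $M$ is special, there is a total exponential on~$M$ such that $(*)$ holds for all rough~$n$.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $\varphi$ be as in Lemma~\ref{lem:self}, put $e=e_\varphi$, and let $n$ be good. Since the dimension is nonstandard,
all standard primes lie in block~$0$. Each $a_i/a_1$ is a product of quotients of two such primes, hence by
Lemma~\ref{lem:exp}, it equals $f_n(g_i)$ for some $g_i\in G$. Let $z\in M$ be a common denominator of $g_1,\dots,g_k$,
and put $x_i=g_iz$. Then $e(x_i,n)=a_i\,e(z,n)/a_1$.
\end{proof}

\begin{Thm}\label{thm:flt}
Every consistent extension $T$ of $\is$ has a countable nonstandard model $M$ with a total exponential~$e$ such that
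$\flt(n)$ fails for all $n\in M$ that have no standard divisor greater than~$2$. If $T=\Th(\N)$, then $\flt(n)$ holds for
all other $n\in M$.
\end{Thm}
\begin{proof}
Let $M$ be a special model of~$T$, and $e$ as in Theorem~\ref{thm:main}~(ii). An element $n$ with no standard divisor
greater than~$2$ is either rough, or of the form $2u$ with $u$ rough. In the first case, apply $(*)$ to $2$, $3$,
and~$5$. Since $2+3=5$, we obtain
\[e(x_1,n)+e(x_2,n)=e(x_3,n).\]
In the second case, apply $(*)$ with exponent~$u$ to
\[44=2^2\cdot11,\qquad117=3^2\cdot13,\qquad125=5^3.\]
Since $44^2+117^2=125^2$ and $e(x,n)=e(x,u)^2$, we get the same equation. The statement just proved is inherited by
elementary substructures of $\langle M,e\rangle$, and we can take one that is countable and nonstandard.

If $n=kn'$ for a standard $k>2$, then $e(x,n)=e(x,n')^k$ by~\eqref{eq:module}. In a model of $\Th(\N)$, $\flt(n)$
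therefore follows from Fermat's Last Theorem for the exponent~$k$ \cite{wiles,tw}.
\end{proof}

\begin{Cor}
The theory $\Th(\N)+\texp$ does not prove $\forall n>2\:\flt(n)$. Moreover, $\is+\texp+\exists n>2\:\neg\flt(n)$ is a
conservative extension of~$\is$.
\end{Cor}
\begin{proof}
A nonstandard model of $\is$ contains nonstandard primes. Apply Theorem~\ref{thm:flt} to $\Th(\N)$, and to each
completion of~$\is$.
\end{proof}

\begin{Rem}
The partial exponential of~\cite{gk} has cofinally many pairwise nonproportional Fermat triples. The same can be
arranged for a total exponential on a special model of $\Th(\N)$, at every rough exponent. As in \cite[Lemma~4.1]{gk}, we
use the fact, due to Balog~\cite{balog}, that $3p+5q=2r$ has solutions in arbitrarily large primes $p$, $q$,~$r$. Over
$\Th(\N)$, the proof of Lemma~\ref{lem:exp} works for any definable enumeration of the primes. Keep block~$0$ as it is,
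and recursively let each further block consist of the first such solution in primes not used so far, followed by the
$d-3$ least other unused primes. If $n$ is rough and $p,q,r$ is the solution in block~$j$, then the image of $f_n$
contains $3/2$, $5/2$, $p/r$, and $q/r$. Thus, there are $x,y,z>0$ such that
\[e(x,n):e(y,n):e(z,n)=3p:5q:2r.\]
Different blocks give nonproportional solutions of the Fermat equation, and each solution can be scaled to be as large as
we wish.
\end{Rem}

\section{Provable properties of total exponentials}\label{sec:provable}

Totality has consequences that fail for partial exponentials. The following one explains why we had to use algebraic
units in Section~\ref{sec:finite}, rather than the eigenvalue~$1$ as in Example~\ref{exm:one}.

\begin{Prop}\label{prop:inj}
If $e$ is a total exponential on $M\vDash\is$, then $f_n$ is injective for every $n>0$. Consequently, if $n>1$, then
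$f_n$ fixes no element of $G$ other than~$1$.
\end{Prop}
\begin{proof}
Write $n=2^an'$ with $n'$ odd. Since $f_n=f_{2^a}\circ f_{n'}$, it suffices to treat the case where $n$ is not divisible
by some $q\in\{2,3\}$. Fix $s,t\in M$ such that $qt=1+sn$.

Assume that $f_n$ is not injective. By~(e7), there is a least $x$ such that $e(x,n)=e(x',n)$ for some $0<x'<x$. The
fraction $g=x/x'$ lies in the kernel of~$f_n$, and it is in lowest terms by the minimality of~$x$. By~\eqref{eq:module},
$f_t(g)$ also lies in the kernel, and
\[f_t(g)^q=f_{1+sn}(g)=g\,f_s(f_n(g))=g.\]
Write $f_t(g)=z/z'$ in lowest terms. Then $x=z^q$ and $x'=z'^q$, so $0<z'<z<x$ and $e(z,n)=e(z',n)$. This contradicts the
choice of~$x$.

For the last assertion, $f_n(g)=g$ implies $f_{n-1}(g)=1$.
\end{proof}

The axioms $\texp$ say nothing about the order of $e(x,n)$ and $e(x',n)$ for different bases. Over true arithmetic, adding
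the expected requirement suffices to prove FLT. We use the following case of the six exponentials theorem
\cite[Ch.~II, \S1]{lang}: if $\lambda$ is real and $2^\lambda$, $3^\lambda$, $5^\lambda$ are integers, then
$\lambda\in\N$.

\begin{Prop}\label{prop:mono}
Let $e$ be a total exponential on $M\vDash\Th(\N)$, and let $n>2$. If $x\mapsto e(x,n)$ is nondecreasing, then there is
$\lambda\in M$, $\lambda>2$, such that $e(x,n)=x^\lambda$ for all $x>0$. In particular, $\flt(n)$ holds.
\end{Prop}
\begin{proof}
We first argue in the standard model. Let $x\ge2$, let $Y=\{2,3,5,x\}$, and let $\alpha\colon Y\to\N_{>0}$ be such that
\begin{equation}\label{eq:mono}
q^i\le r^j\implies\alpha(q)^i\le\alpha(r)^j\qquad\text{for all $q,r\in Y$ and all $i$, $j$.}
\end{equation}
Letting $i/j$ approach $\log r/\log q$ from below, we see that $\log\alpha(q)/\log q\le\log\alpha(r)/\log r$. By
symmetry, there is a real $\lambda$ such that $\alpha(q)=q^\lambda$ for all $q\in Y$, and then $\lambda\in\N$.

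The implication from \eqref{eq:mono} to the existence of such an integer~$\lambda$ is thus a true arithmetical sentence,
and it holds in~$M$. For any $x\ge2$ in~$M$, the function $\alpha(q)=e(q,n)$ satisfies~\eqref{eq:mono} in~$M$, since
$e(q^i,n)=e(q,n)^i$ by~(e5). Hence $e(x,n)=x^\lambda$, where $\lambda$ is determined by $e(2,n)=2^\lambda$, and so does
not depend on~$x$. Finally, $\lambda\ge3$ because $e(2,n)=8\,e(2,n-3)$, and $M$ satisfies Fermat's Last Theorem for the
definable exponential.
\end{proof}

\begin{Cor}
The theory $\Th(\N)+\texp$, extended with induction for quantifier-free formulas that may contain~$e$, proves
$\forall n>2\:\flt(n)$.
\end{Cor}
\begin{proof}
Given $x\le x'$, induction on~$y$ shows $e(x,y)\le e(x',y)$.
\end{proof}

\section{Discussion}\label{sec:disc}

No consistent amount of information about addition and multiplication yields Fermat's Last Theorem for a function that is
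only known to satisfy $\texp$. On the other hand, over true arithmetic, quantifier-free induction for this function is
enough. These results concern the function~$e$ only; they have no bearing on whether Peano arithmetic proves the theorem
for its own exponential.

The partial exponentials of~\cite{gk} exist on every nonstandard model of $\Th(\N)$, while our construction uses
saturation to identify the exponents with the matrix entries. We do not know which models carry a total exponential that
violates FLT.

Theorem~\ref{thm:main} transfers a positive solution of a homogeneous equation to $n$th powers whenever its coordinates
have the same number of prime factors. This restriction comes from the dominant eigenvalue in
Lemma~\ref{lem:positive}, which is not a unit. The simplest equation that escapes the method is the following one.

\begin{Que}
Is it consistent with $\Th(\N)+\texp$ that $e(x,n)=2\,e(y,n)$ for some $x,y>0$ and $n>1$?
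\end{Que}

Finally, the proof of Proposition~\ref{prop:mono} depends on (e5) for products of nonstandard length. This axiom is not
part of the usual setting of integer parts closed under powering \cite{br,kov}, where monotonicity is available instead.
We leave open whether Fermat's Last Theorem can fail over $\Th(\N)$ for a monotone total exponential if (e7) is dropped
and (e5) is required only for two factors.

\end{document}
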